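\documentclass[oneside,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dff}[thm]{Definition}
\newtheorem{xmp}[thm]{Example}
\newtheorem*{mainquestion}{Motivating Question}

\newcommand{\N}{\mathrm{N}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{$F$-purity vs normalization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Schwede proved that a $p^{-e}$-linear map $\phi$ on a ring with
hereditary surjective trace is surjective whenever its extension to the
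normalization is. We give a short proof from first principles, in which one
solution of $\phi(x)=1$ is carried down to a component of the conductor by a
single congruence. The proof needs no theorem on extending $p^{-e}$-linear maps.
It does not even use that $\phi$ preserves the normalization.
\end{abstract}

\begin{keyword}
Frobenius splitting, $F$-purity, normalization, conductor, trace map
\end{keyword}
\end{frontmatter}

\section{Introduction}

Normalization is the usual first step in studying a non-normal singularity, and
so one would like to know how much it remembers about Frobenius splittings.
Suppose that $R$ is a reduced $F$-finite ring of characteristic $p>0$. Every
$R$-linear map $\phi\colon F^e_*R\to R$ has a unique extension $\phi^{\N}$ to the
normalization $R^{\N}$; see \cite[Exercise 1.2.4(E)]{BK} and
\cite[Proposition 7.11]{Centers}. Such a map is surjective exactly when it takes
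the value $1$, so surjectivity passes from $\phi$ to $\phi^{\N}$. The converse
can be phrased as a question about one equation.

\begin{mainquestion}
Given a solution of $\phi^{\N}(x)=1$ in $R^{\N}$, can one produce a solution
in $R$?
\end{mainquestion}

The pinch point in characteristic $2$ shows that a hypothesis is needed
\cite[Example 8.4]{FAdj}. Miller and Schwede found a sufficient one, a recursive
tameness condition on the conductor called \emph{hereditary surjective trace}
(Definition \ref{def.hst}). They used it to compare $F$-pure with semi-log
canonical singularities and to prove a form of inversion of adjunction; see also
the survey \cite[Section 4]{TW}. The purpose of this note is to give a simpler
proof of their main result \cite{MS}.

\begin{mainthm}\textnormal{[Theorem \ref{thm.main}]}
Let $X=\Spec R$ be reduced and $F$-finite, with hereditary surjective trace. An
$R$-linear map $\phi\colon F^e_*R\to R$ is surjective provided that
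$\phi^{\N}\colon F^e_*R^{\N}\to R^{\N}$ is surjective.
\end{mainthm}

For related results on finite covers, see \cite{ST,Speyer,CF}. For a criterion
deciding which maps on the normalization of a demi-normal variety restrict to the
variety, see \cite[Section 2.3]{BP}.

The only earlier proof of the Main Theorem known to us is the original one, and
we now compare the two. The hypothesis supplies minimal primes $P\subset R$ and
$Q\subset R^{\N}$ of the conductor $\fc$. Miller and Schwede transport $\phi$ to
each of the rings
\[
R^{\N},\quad R/\fc,\quad R^{\N}/\fc,\quad R/P,\quad R^{\N}/Q,\quad
(R/P)^{\N},\quad (R^{\N}/Q)^{\N}.
\]
For this they apply the extension theorem quoted above three times. They also use
that $\fc$ is compatible, that it is radical, and that minimal primes are
compatible. They then compare the maps on the last two rings by the theorem of
Schwede and Tucker that an extended map commutes with the trace
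\cite[Corollary 4.2]{ST}.

We transport $\phi$ only to $R/P$, and otherwise just evaluate it on fractions.
Put $q=p^e$ and suppose that $x\in R^{\N}$ is sent to $1$. Separability gives a
congruence
\[
d^qx\equiv\sum a_iy_i^q \pmod Q,
\qquad d\in R\setminus P,\quad a_i\in R,\quad y_i\in R^{\N}.
\]
The difference of the two sides is sent to $d-\sum\phi(a_i)y_i$, which
\emph{visibly} lies in $R^{\N}$. This observation is what makes the extension
theorem unnecessary. One more line puts this element in $Q$, and taking traces
then gives a solution in $(R/P)^{\N}$. The whole argument is Lemma
\ref{lem.step} followed by a short induction, and it quotes no result about
$F$-singularities.

Three ingredients are borrowed. The induction, which follows the recursion in the
hypothesis, is that of \cite{MS}, as is its last step (compare
\cite[Observation 5.1]{FAdj}). The proof of Lemma \ref{lem.step}(i) is a variant
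of the standard proof that the conductor is compatible
\cite[Proposition 7.10]{Centers}. The final display in the proof of Lemma
\ref{lem.step}(ii) is the calculation behind the commutation with the trace in
\cite{ST} and \cite[Lemma 7]{Speyer}. Those papers have a $p^{-e}$-linear map on
the larger field, while we need only the congruence above.

Since the construction is linear in $x$, it also keeps track of an ideal.

\medskip\noindent
\textbf{Corollary \ref{cor.ideal}.} \textit{Suppose that $R$ has hereditary
surjective trace and that $\fa\subseteq R$ is an ideal. If $\phi^{\N}$ takes the
value $1$ on $\fa R^{\N}$, then $\phi$ takes the value $1$ on $\fa$.}

\section{Preliminaries}

As in \cite{MS}, rings are commutative, Noetherian and excellent, of prime
characteristic $p$. This covers all Noetherian $F$-finite rings \cite{Kunz}, but
we will not need $F$-finiteness. Excellence passes to quotients and
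localizations, and it serves only to make normalizations finite. We fix $e>0$ and
write $q=p^e$.

For a reduced ring $R$, let $K(R)$ be the total ring of fractions and $R^{\N}$
the integral closure of $R$ in $K(R)$. The \emph{conductor}
$\fc=\{z\in R^{\N}\mid zR^{\N}\subseteq R\}$ is an ideal of both $R$ and
$R^{\N}$. It contains a nonzerodivisor of $R$, namely a common denominator for a
finite set of module generators of $R^{\N}$.

\subsection{$p^{-e}$-linear maps and fractions}\label{sec.fractions}

We regard an $R$-linear map $F^e_*R\to R$ as a \emph{$p^{-e}$-linear map} on $R$,
that is, an additive map $\phi\colon R\to R$ satisfying
\begin{equation}\label{eq.linear}
\phi(y^qx)=y\,\phi(x).
\end{equation}
The image of an ideal under $\phi$ is an ideal. Like any module homomorphism,
$\phi$ localizes. Any finitely many fractions have a common denominator of the
form $d^q$, and the localized map is given by
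\[
\phi(a/d^q)=\phi(a)/d.
\]
In this way we always regard $\phi$ as defined on $K(R)$, where
\eqref{eq.linear} continues to hold for all $x$ and $y$. We make no claim about
where it sends $R^{\N}$. Any $p^{-e}$-linear extension $\phi^{\N}$ to $R^{\N}$
agrees with this map, because $d^qx=a$ forces $d\,\phi^{\N}(x)=\phi(a)$.

\subsection{The field trace}\label{sec.trace}

Suppose that $E\subseteq L$ is a finite field extension whose trace
$\Tr\colon L\to E$ is nonzero. Then $L/E$ is separable, which has two standard
consequences.
\begin{itemize}
\item[(a)] $\Tr(y^q)=\Tr(y)^q$ for all $y\in L$, since $\Tr$ is the sum of the
$E$-embeddings of $L$ into an algebraic closure.
\item[(b)] If $B\subseteq L$ is a subring with fraction field $L$, then the
$q$-th powers of elements of $B$ span $L$ over $E$. Indeed, their span is a ring
between $E$ and $L$, hence a field, and $L$ is both separable and purely
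inseparable over it.
\end{itemize}

\section{Descending solutions to non-normal rings}

We begin with the pinch point of \cite[Example 8.4]{FAdj}, which shows what has
to be excluded.

\begin{xmp}
Take $q=2$, $S=\mathbf F_2[u,v]$ and $R=\mathbf F_2[u^2]+vS$, so that $R^{\N}=S$
and $\fc=vS$. Let $\phi$ send $u^{2i+1}v^{2j}$ to $u^iv^j$ and all other
monomials to $0$. Then $\phi(u)=1$, but $\phi(R)\subseteq vS\subsetneq R$. Modulo
$vS$, the solution $u$ is not a linear combination of squares over
$\mathbf F_2(u^2)$, so there is no congruence of the kind described in the
introduction.
\end{xmp}

Here is the hypothesis of Miller and Schwede, in its algebraic form.

\begin{dff}[\cite{MS}]\label{def.hst}
A reduced local ring $R$ has \emph{hereditary surjective trace} if it is normal,
or if $\fc$ has minimal primes $Q\subset R^{\N}$ and $P=Q\cap R\subset R$ for
which
\begin{itemize}
\item[(i)] the field trace maps $(R^{\N}/Q)^{\N}$ onto $(R/P)^{\N}$, and
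\item[(ii)] $R/P$ has hereditary surjective trace.
\end{itemize}
An arbitrary reduced ring has this property if all of its local rings do.
\end{dff}

Note that $\dim R/P<\dim R$, since $P$ contains a nonzerodivisor. The following
lemma moves a solution one step along this recursion.

\begin{lem}\label{lem.step}
Let $\phi$ be a $p^{-e}$-linear map on a reduced ring $R$. Let $Q$ be a minimal
prime of $\fc$ in $S=R^{\N}$ and put $P=Q\cap R$. Write $E\subseteq L$ for the
fraction fields of $R/P\subseteq S/Q$, and use a bar for reduction modulo $Q$.
\begin{itemize}
\item[\textnormal{(i)}] If $z\in Q$ and $\phi(z)\in S$, then $\phi(z)\in Q$. In
particular $\phi(P)\subseteq P$, so $\phi$ induces a $p^{-e}$-linear map $\phi_P$
on $R/P$, and hence on $E$.
\item[\textnormal{(ii)}] If $x\in S$ and $b\in L$ satisfy $\phi(x)=1$ and
$\Tr(b)=1$, then
\[
\phi_P\bigl(\Tr(b^q\bar x)\bigr)=1.
\]
\end{itemize}
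\end{lem}

\begin{proof}
(i) Minimal primes are associated primes, so $Q=(\fc:_S s)$ for some $s\in S$.
With $J=sS$, this says that
\[
Q=\{z\in S\mid zJ\subseteq R\}.
\]
For $z\in Q$ and $t\in J$ we have $t\,\phi(z)=\phi(t^qz)\in\phi(R)\subseteq R$.
Thus $\phi(z)$ lies in $Q$ as soon as it lies in $S$.

(ii) By \S\ref{sec.trace}(b) we may write
\[
\bar x=\sum\alpha_i\,\bar y_i^{\,q},\qquad \alpha_i=\bar a_i/\bar d^{\,q}\in E,
\]
with $y_i\in S$, $a_i\in R$ and $d\in R\setminus P$. Then
$z=d^qx-\sum a_iy_i^q$ lies in $Q$. By \eqref{eq.linear},
\[
\phi(z)=d-\sum\phi(a_i)\,y_i .
\]
The right side lies in $S$, and therefore in $Q$ by (i). Reducing modulo $Q$ and
dividing by $\bar d$ gives $\sum\phi_P(\alpha_i)\,\bar y_i=1$. Now
\S\ref{sec.trace}(a) and the $E$-linearity of the trace yield
\[
\phi_P\bigl(\Tr(b^q\bar x)\bigr)
=\phi_P\Bigl(\sum\alpha_i\Tr(b\bar y_i)^q\Bigr)
=\sum\phi_P(\alpha_i)\Tr(b\bar y_i)
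=\Tr(b)=1.\qedhere
\]
\end{proof}

The Main Theorem now follows by induction.

\begin{thm}\label{thm.main}
Let $\phi$ be a $p^{-e}$-linear map on a reduced ring $R$ with hereditary
surjective trace. If $\phi(x)=1$ for some $x\in R^{\N}$, then $\phi(R)=R$. In
particular, if $\phi^{\N}$ is surjective, then so is $\phi$.
\end{thm}

\begin{proof}
Surjectivity can be checked at each maximal ideal $\fm$. The image of $x$ in
$K(R_{\fm})$ is integral over $R_{\fm}$ and is still sent to $1$. So we may
assume that $R$ is local, and we induct on $\dim R$. If $R$ is normal, as it is
in dimension $0$, then $x\in R$ and the ideal $\phi(R)$ contains $1$.

Otherwise, take $P$ and $Q$ as in Definition \ref{def.hst}, and choose
$b\in(R^{\N}/Q)^{\N}$ with $\Tr(b)=1$. The element $\Tr(b^q\bar x)$ lies in
$(R/P)^{\N}$, and $\phi_P$ sends it to $1$ by Lemma \ref{lem.step}. By induction,
$\phi_P$ is surjective on $R/P$. Hence the ideal $\phi(R)$ contains an element of
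$1+P$, which is a unit.

The last assertion follows because $\phi^{\N}$ agrees with $\phi$ on $R^{\N}$, by
\S\ref{sec.fractions}.
\end{proof}

\section{Applications}

The choices of $P$, $Q$ and $b$ above do not involve $\phi$. Unwinding the
induction therefore gives one formula that works for all maps at once.

\begin{cor}\label{cor.formula}
Suppose that $R$ is a reduced local ring with hereditary surjective trace, and
fix $e>0$. There are a proper ideal $I\subset R$ and an $R$-linear map
$\tau\colon R^{\N}\to R/I$ with the following property. For every $p^{-e}$-linear
map $\phi$ on $R$ and every $x\in R^{\N}$ with $\phi(x)=1$, each lift $r\in R$ of
$\tau(x)$ satisfies $\phi(r)\in 1+I$.
\end{cor}

\begin{proof}
If $R$ is normal, take $I=0$ and let $\tau$ be the identity. Otherwise choose
$P$, $Q$ and $b$ as in the proof of Theorem \ref{thm.main}. Induction on the
dimension provides an ideal $I/P$ and a map $\tau'\colon(R/P)^{\N}\to R/I$ for
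the ring $R/P$. By Lemma \ref{lem.step}, the map
$\tau(x)=\tau'\bigl(\Tr(b^q\bar x)\bigr)$ has the required property.
\end{proof}

\begin{cor}\label{cor.ideal}
Let $\phi$ be a $p^{-e}$-linear map on a reduced ring $R$ with hereditary
surjective trace, and let $\fa\subseteq R$ be an ideal. If $\phi(x)=1$ for some
$x\in\fa R^{\N}$, then $\phi(\fa)=R$.
\end{cor}

\begin{proof}
As before, we may assume that $R$ is local. The map $\tau$ of Corollary
\ref{cor.formula} is $R$-linear, so $\tau(x)$ has a lift $r\in\fa$. The ideal
$\phi(\fa)$ then contains the unit $\phi(r)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} F.~Bernasconi and Q.~Posva, \emph{Equisingular lifting of semi-log
canonical $F$-split $K$-trivial surfaces}, arXiv:2506.01007.

\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry
and representation theory}, Progress in Mathematics 231, Birkh\"auser, 2005.

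\bibitem{CF} J.~Carvajal-Rojas and A.~Fayolle, \emph{On tame ramification and
centers of $F$-purity}, arXiv:2308.02660.

\bibitem{Kunz} E.~Kunz, \emph{On Noetherian rings of characteristic $p$},
Amer. J. Math. \textbf{98} (1976), 999--1013.

\bibitem{MS} L.~E.~Miller and K.~Schwede, \emph{Semi-log canonical vs $F$-pure
singularities}, J. Algebra \textbf{349} (2012), 150--164; arXiv:1101.1033.

\bibitem{FAdj} K.~Schwede, \emph{$F$-adjunction}, Algebra Number Theory
\textbf{3} (2009), 907--950.

\bibitem{Centers} K.~Schwede, \emph{Centers of $F$-purity}, Math. Z.
\textbf{265} (2010), 687--714.

\bibitem{ST} K.~Schwede and K.~Tucker, \emph{On the behavior of test ideals under
finite morphisms}, J. Algebraic Geom. \textbf{23} (2014), 399--443;
arXiv:1003.4333. Numbering as cited in \cite{MS}.

\bibitem{Speyer} D.~E.~Speyer, \emph{Frobenius split subvarieties pull back in
almost all characteristics}, arXiv:1611.06290.

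\bibitem{TW} S.~Takagi and K.-i.~Watanabe, \emph{$F$-singularities: applications
of characteristic $p$ methods to singularity theory}, arXiv:1409.3473.

\end{thebibliography}

\end{document}
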